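\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Gap bounds for GUE at fixed index]{A short proof of the gap bounds for GUE at fixed index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's bounds on the normalized bulk gaps of a GUE matrix at a fixed index, using no asymptotic information beyond the one-point density. The proof also yields a cubic lower tail for one gap, and a mean square error $O(\log(2+m))$ for the sum of $m$ consecutive gaps. As an application, we strengthen Tao's variance bound for the interlacing gaps of the GUE minor process.
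\end{abstract}

\maketitle

\section{Introduction}

Our aim is to reprove the gap bounds of Tao \cite[Theorem 1.1]{tao}, in a stronger form, by an elementary change of measure. These bounds underlie the analysis of the GUE minor process in \cite{tao}, and through it Narayanan's limit theorem for random hives \cite{narayanan}.

\subsection{The GUE spectrum}

As in \cite{tao}, let $H$ be a random Hermitian $N\times N$ matrix with density proportional to $e^{-\tr H^2}$, and let $\lambda_1<\dots<\lambda_N$ be its eigenvalues. They form a determinantal process with kernel
$$ K_N(x,y)=\sum_{k=0}^{N-1}\psi_k(x)\psi_k(y), $$
where the Hermite functions $\psi_k$ are obtained by orthonormalizing the functions $x^ke^{-x^2/2}$ in $L^2(\R)$; see \cite[\S 3.2]{agz}, up to a rescaling. In this normalization the semicircular density is
$$ \rho(x)\coloneqq\frac1\pi(2N-x^2)_+^{1/2}. $$
The one asymptotic result that we quote is the classical estimate
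\begin{equation}\label{density}
K_N(x,x)=\rho(x)+O_\eps(N^{-1/2})\quad\text{on } B_\eps\coloneqq\{x:|x|\le(1-\eps)\sqrt{2N}\},
\end{equation}
valid uniformly for each fixed $\eps>0$; see \cite[(4.2)]{erc} or \cite{gt}.

\subsection{Bulk gaps at fixed index}

Define the \emph{classical location} $\kappa_i$ by $\int_{-\infty}^{\kappa_i}\rho=i$, and the \emph{normalized gap} by
$$ g_i\coloneqq\rho_i(\lambda_{i+1}-\lambda_i),\qquad \rho_i\coloneqq\rho(\kappa_i). $$
(The factor $\rho_i$ is written $\sqrt{N/2}\,\rho_{\mathrm{sc}}(\gamma_{i/N})$ in \cite{tao}.) We consider indices in the \emph{bulk}
\begin{equation}\label{bulk}
\delta N\le i\le(1-\delta)N,
\end{equation}
with $\delta>0$ fixed. One expects $g_i+\dots+g_{i+m-1}$ to be close to $m$. However, $\lambda_i$ fluctuates over about $\sqrt{\log N}$ mean spacings \cite{gustavsson}, so a direct use of rigidity estimates \cite{dallaporta}, or of estimates for deterministic intervals, loses a power of $\log N$.

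The limiting law of $g_i$ was identified in \cite{tao-gap}, and shown to be universal in great generality by Erd\H{o}s and Yau \cite{ey}. In \cite[Theorem 1.1]{tao}, Tao proved the following quantitative bounds, which are free of such losses:
\begin{equation}\label{old}
\begin{aligned}
\P(g_i\ge h)&\ll_\delta e^{-h/4} &&(0<h\ll\log\log N),\\
\E g_i^p&\ll_{p,\delta}1 &&(p>0),\\
\P(g_i\le h)&\ll_\delta h^{2/3}\log^{1/2}(1/h) &&(0<h\le 1/2),\\
\P(|S-m|>\alpha)&\ll_\delta\alpha^{-2}\log^{4/3}(2+m) &&(\alpha>0),\\
\E|S-m|^2&\ll_\delta\log^{7/3}(2+m).
\end{aligned}
\end{equation}
Here $S=g_i+\dots+g_{i+m-1}$ and $1\le m\le\log^{O(1)}N$.

Johnston \cite{johnston} has since observed that log-concavity quickly gives improved versions of the first three bounds for the ratio $g_i/\E g_i$, including a lower tail $O(h)$. To return to $g_i$ he uses the asymptotic $\E g_i=1+o(1)$, which is itself a fixed index theorem, taken from \cite{tao-gap}. He also proves a Gaussian upper tail. His estimate for sums of gaps takes the last line of \eqref{old} as an input.

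\subsection{Results}

We prove the following.

\begin{theorem}[Gap bounds]\label{main}
Fix $\delta>0$, let $N$ be large, and suppose that $i$ obeys \eqref{bulk}.
\begin{itemize}
\item[(i)] (Upper tail) $\P(g_i\ge h)\ll_\delta e^{-h/3}$ for $0<h\le N^{1/4}$.
\item[(ii)] (Moments) $\E g_i^p\ll_{p,\delta}1$ for all $p>0$.
\item[(iii)] (Lower tail) $\P(g_i\le h)\ll_\delta h^3$ for all $h>0$.
\item[(iv)] (Local rigidity) For all integers $1\le m\le N^{1/4}$ and all $p>0$,
$$ \E|g_i+\dots+g_{i+m-1}-m|^p\ll_{p,\delta}\log^{p/2}(2+m). $$
\end{itemize}
\end{theorem}

This contains all of \eqref{old}; for the last two lines, take $p=2$ in (iv) and apply Chebyshev's inequality. Part (iii) has the exponent predicted in \cite{tao}, and part (iv) lowers both $4/3$ and $7/3$ to $1$. We do not recover Johnston's Gaussian tail.

The theorem is proved in Section \ref{gue-sec}. The overall strategy comes from \cite{tao-gap, tao}. An eigenvalue at $x$ has index $i$ when the number $X(J)$ of eigenvalues in $J=(-\infty,x)$ is $i-1$. One wants to show that imposing this condition improves any estimate for the number $X(I)$ of eigenvalues in $I=(x,x+r]$ by a factor of the standard deviation of $X(J)$. In \cite{tao} this is done by decomposing the process into a mixture of projection processes, with a separate calculation for each estimate. That argument requires a lower bound for a fourfold integral of $K_N$, which comes from sine kernel asymptotics, as well as results from \cite{gustavsson, dallaporta}.

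We instead absorb the Chernoff weight $e^{sX(I)}$ into the probability measure. Under the new measure $X(J)$ is still a sum of independent Bernoulli variables, and their means are the minimax values of a Rayleigh quotient. Multiplying the underlying measure on $\R$ by a bounded factor such as $e^{s1_I}$ changes that quotient, and hence the variance of $X(J)$, by only a bounded factor. The required gain is then just anticoncentration for Bernoulli sums. We never need to know the size of $\Var X(J)$, so the passage to a fixed index (Theorem \ref{transfer}) uses no special property of GUE.

Several of the ingredients are known. The Bernoulli description of counts is in \cite{hkpv}. Multiplicative weights preserve determinantal structure \cite{bufetov}; the limiting case of conditioning on an empty interval is used in \cite{tao-gap}. We locate $\lambda_i$ with the Palm measures of Shirai and Takahashi \cite{st}, which Forrester and Lebowitz \cite{fl} combined with a local limit theorem to study individual eigenvalues and spacings. The interlacing of Bernoulli parameters under Palm conditioning also appears in \cite{nikeghbali}. We include proofs of what we need.

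\subsection{An application to minors}

Let $\lambda'_1<\dots<\lambda'_{N-1}$ be the eigenvalues of $H$ with its last row and column deleted. The \emph{interlacing gaps} $\tilde g_j\coloneqq\rho_j(\lambda'_j-\lambda_j)$ satisfy $0\le\tilde g_j\le g_j$.

\begin{theorem}[Variance of interlacing gaps]\label{minor}
If $a_j$ are complex numbers indexed by $\delta N\le j\le(1-\delta)N$, then
$$ \Var\sum_j a_j\tilde g_j\ll_\delta\sum_j|a_j|^2. $$
\end{theorem}

For a fixed number $m$ of consecutive indices, this was proved in \cite[Theorem 1.4]{tao} with an additional factor $O_A(m/\log^A(2+m))$, for any $A>0$. In Section \ref{minor-sec} we deduce Theorem \ref{minor} from Theorem \ref{main}(ii) and the Brascamp--Lieb inequality. Convexity of the eigenvalue Hamiltonian has been used for related purposes in \cite{ey, nst, johnston}. We do not revisit the universality theorems of \cite{tao}.

\section{Notation}

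The expressions $A\ll B$, $B\gg A$ and $A=O(B)$ all mean $|A|\le CB$, and $A\asymp B$ means $A\ll B\ll A$. Unless otherwise stated, $C$ depends only on the parameters shown as subscripts. In Sections \ref{bern-sec} and \ref{det-sec} all constants are absolute and $N$ is arbitrary. Afterwards $N$ is assumed large in terms of the fixed parameters.

\section{Bernoulli sums}\label{bern-sec}

We need two textbook inequalities.

\begin{lemma}\label{bern}
Let $X$ be a finite sum of independent Bernoulli variables $\xi_k$ with means $p_k$, so that $X$ has mean $\mu=\sum_kp_k$ and variance $v=\sum_kp_k(1-p_k)\le\mu$.
\begin{itemize}
\item[(i)] $\E e^{s(X-\mu)}\le e^{s^2v}$ for $|s|\le1$.
\item[(ii)] $\P(X=n)\ll(1+v)^{-1/2}$ for every integer $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $\E e^{s(\xi_k-p_k)}\le1+s^2p_k(1-p_k)$, and (i) follows on multiplying. For (ii), Fourier inversion and the identity $|1-p+pe^{\sqrt{-1}\theta}|^2=1-4p(1-p)\sin^2(\theta/2)$ give
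\[ \P(X=n)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2v\sin^2(\theta/2)}\,d\theta\ll(1+v)^{-1/2}. \qedhere \]
\end{proof}

\section{Determinantal processes at fixed index}\label{det-sec}

Let $V$ be an $N$-dimensional space of real, continuous, square integrable functions on $\R$, with orthonormal basis $\phi_1,\dots,\phi_N$. Let $\P_V$ be the law of the random set $\Sigma=\{\lambda_1<\dots<\lambda_N\}$ whose points, listed in random order, have density
\begin{equation}\label{joint}
\frac1{N!}\Big(\det(\phi_j(x_k))_{1\le j,k\le N}\Big)^2.
\end{equation}
(If $N=0$ then $\Sigma$ is empty.) This is the determinantal process with kernel $K_V(x,y)=\sum_j\phi_j(x)\phi_j(y)$; neither the density nor the kernel depends on the basis. For a Borel set $I$ put
\begin{gather*}
X(I)\coloneqq\#(\Sigma\cap I),\qquad \mu_V(I)\coloneqq\E_VX(I)=\int_IK_V(x,x)\,dx,\\
v_V(I)\coloneqq\Var_VX(I)=\int_I\int_{\R\setminus I}K_V(x,y)^2\,dy\,dx.
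\end{gather*}
We usually omit the subscript $V$, but always display it for other spaces.

Let $V_x\coloneqq\{\phi\in V:\phi(x)=0\}$. For non-negative measurable $F$ one has the \emph{Palm formula}
\begin{equation}\label{palm}
\E\sum_{\lambda\in\Sigma}F(\lambda,\Sigma\setminus\{\lambda\})=\int_\R\E_{V_x}F(x,\Sigma)\,d\mu(x).
\end{equation}
Indeed, if $K(x,x)=0$ then \eqref{joint} vanishes at $x_1=x$. Otherwise choose the basis so that $\phi_2,\dots,\phi_N$ span $V_x$. Expanding the determinant shows that \eqref{joint} at $x_1=x$ is $K(x,x)/N$ times the corresponding density for $V_x$, and \eqref{palm} follows by symmetry.

For a bounded measurable $f\colon\R\to\R$, let $\P_{V,f}$ be the probability measure whose density with respect to $\P_V$ is proportional to $\prod_{\lambda\in\Sigma}e^{f(\lambda)}$.

\begin{lemma}[Stability of counts]\label{stable}
Let $J\subset\R$ be a Borel set.
\begin{itemize}
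\item[(i)] If $|f|\le1$, then under $\P_{V,f}$ the count $X(J)$ is distributed as a sum of independent Bernoulli variables, with variance at least $e^{-4}v(J)$.
\item[(ii)] If $U\subset V$ has codimension $d$, then $|\mu_U(J)-\mu(J)|\le d$ and $|v_U(J)-v(J)|\le d$.
\end{itemize}
\end{lemma}

\begin{proof}
Expanding the determinants in \eqref{joint} gives Andr\'eief's identity
$$ \E\prod_{\lambda\in\Sigma}u(\lambda)=\det\Big(\int_\R u\phi_j\phi_k\Big)_{j,k} $$
for bounded $u$. Take $u=e^f(1+(z-1)1_J)$. In terms of the matrices $G=(\int_\R e^f\phi_j\phi_k)$ and $A=(\int_Je^f\phi_j\phi_k)$, we obtain
$$ \E_{V,f}z^{X(J)}=\frac{\det(G+(z-1)A)}{\det G}=\prod_{k=1}^N(1-p_k^f+p_k^fz), $$
where $p_1^f\ge\dots\ge p_N^f$ are the eigenvalues of $G^{-1/2}AG^{-1/2}$. By the Courant--Fischer theorem,
$$ p_k^f=\max_{\substack{W\subset V\\ \dim W=k}}\ \min_{0\ne\phi\in W}Q_f(\phi),\qquad Q_f(\phi)\coloneqq\frac{\int_Je^f\phi^2}{\int_\R e^f\phi^2}\in[0,1]. $$
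Thus $X(J)$ is a Bernoulli sum with parameters $p_k^f$. As $|f|\le1$, we have $Q_f\ge e^{-2}Q_0$ and $1-Q_f\ge e^{-2}(1-Q_0)$. Hence $p_k^f\ge e^{-2}p_k^0$ and $1-p_k^f\ge e^{-2}(1-p_k^0)$. Multiplying these and summing in $k$ proves (i).

For (ii) it suffices to treat $d=1$. Let $p_k$ and $q_k$ be the parameters for $V$ and $U$ when $f=0$, and set $q_N=0$. Cauchy interlacing gives $p_k\ge q_k\ge p_{k+1}$ for $k<N$, so $\sum_k|p_k-q_k|\le p_1\le1$. Both $p$ and $p(1-p)$ are $1$-Lipschitz functions of $p\in[0,1]$, and (ii) follows.
\end{proof}

We can now estimate the number of points in an interval that starts at $\lambda_i$.

\begin{theorem}[Counting from the $i$th point]\label{transfer}
Let $1\le i\le N$ and $r>0$, and write $I_x\coloneqq(x,x+r]$.
\begin{itemize}
\item[(i)] For $|s|\le1/2$,
$$ \E\exp\Big(s\big(X(I_{\lambda_i})-\mu(I_{\lambda_i})\big)-2s^2v(I_{\lambda_i})\Big)\ll1. $$
\item[(ii)] $\E X(I_{\lambda_i})\ll\sup_x\mu_{V_x}(I_x)$.
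\end{itemize}
\end{theorem}

Here $\mu(I_{\lambda_i})$ and $v(I_{\lambda_i})$ are the deterministic functions $x\mapsto\mu(I_x)$ and $x\mapsto v(I_x)$ evaluated at $\lambda_i$. So (i) says that, up to absolute constants, the random interval $I_{\lambda_i}$ obeys the same Chernoff bound as a deterministic one.

\begin{proof}
Write $\bar X\coloneqq X-\mu$, $n\coloneqq i-1$, $J_x\coloneqq(-\infty,x)$, and
$$ \sigma_x\coloneqq2+\sqrt{v(J_x)},\qquad w(x)\coloneqq\frac1{\sigma_x}\exp\Big(-\frac{|n-\mu(J_x)|}{\sigma_x}\Big). $$
We make two claims. The first is that
\begin{equation}\label{decouple}
\E_U1_{X(J_x)=n}\,e^{s\bar X(I_x)}\ll w(x)\,e^{2s^2v(I_x)}
\end{equation}
whenever $x\in\R$, $|s|\le1/2$, and $U\subset V$ has codimension at most two. The second is that
\begin{equation}\label{mass}
\int_\R w\,d\mu\ll1.
\end{equation}

These imply the theorem. A point $x\in\Sigma$ equals $\lambda_i$ exactly when $X(J_x)=n$, and $x$ lies in neither $I_x$ nor $J_x$. By \eqref{palm}, the expectation in (i) is therefore
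$$ \int_\R e^{-2s^2v(I_x)}\,\E_{V_x}1_{X(J_x)=n}\,e^{s\bar X(I_x)}\,d\mu(x)\ll\int_\R w\,d\mu\ll1. $$
For (ii), two applications of \eqref{palm}, followed by \eqref{decouple} with $s=0$, give
\begin{align*}
\E X(I_{\lambda_i})&=\int_\R\int_{I_x}\P_{(V_x)_y}(X(J_x)=n)\,d\mu_{V_x}(y)\,d\mu(x)\\
&\ll\int_\R\mu_{V_x}(I_x)\,w(x)\,d\mu(x),
\end{align*}
and we conclude by \eqref{mass}.

To prove \eqref{decouple}, let $t=\pm1/\sigma_x$, with the sign chosen so that $t(n-\mu(J_x))\ge0$, and let $f\coloneqq s1_{I_x}+t1_{J_x}$. By the definition of $\P_{U,f}$, the left-hand side of \eqref{decouple} equals
$$ e^{-|n-\mu(J_x)|/\sigma_x}\cdot\P_{U,f}(X(J_x)=n)\cdot\E_Ue^{s\bar X(I_x)+t\bar X(J_x)}. $$
By Lemma \ref{stable}, $X(J_x)$ is under $\P_{U,f}$ a Bernoulli sum of variance at least $e^{-4}(v(J_x)-2)$. So the second factor is $O(1/\sigma_x)$, by Lemma \ref{bern}(ii). By Cauchy--Schwarz, Lemma \ref{bern}(i) and Lemma \ref{stable}(ii), the third factor is at most
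$$ \big(\E_Ue^{2s\bar X(I_x)}\big)^{1/2}\big(\E_Ue^{2t\bar X(J_x)}\big)^{1/2}\ll e^{2s^2v(I_x)+2t^2v(J_x)}. $$
Since $t^2v(J_x)\le1$, this gives \eqref{decouple}.

To prove \eqref{mass}, choose $a\in[-\infty,\infty)$ with $\mu(J_a)=n$, and write $u\coloneqq|n-\mu(J_x)|=\mu(J_x\triangle J_a)$. The triangle inequality for standard deviations gives
$$ |\sigma_x-\sigma_a|\le\sqrt{v(J_x\triangle J_a)}\le\sqrt u. $$
If $\sqrt u\le\sigma_a/2$, then $\sigma_a/2\le\sigma_x\le2\sigma_a$; if not, then $2\le\sigma_x\le3\sqrt u$. In either case
$$ w(x)\le\frac2{\sigma_a}e^{-u/(2\sigma_a)}+e^{-\sqrt u/3}. $$
The integral of the right-hand side over $u\in[0,\infty)$ is an absolute constant. As $x\mapsto\mu(J_x)$ pushes $\mu$ forward to Lebesgue measure on $[0,N]$, we obtain \eqref{mass}.
\end{proof}

\section{Specialization to GUE}\label{gue-sec}

The GUE eigenvalues have law $\P_V$, where $V=\mathcal H_N$ is the span of $\psi_0,\dots,\psi_{N-1}$. We use the standard identities
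\begin{equation}\label{hermite}
\begin{gathered}
\psi_k'=\sqrt{2k}\,\psi_{k-1}-x\psi_k=x\psi_k-\sqrt{2k+2}\,\psi_{k+1},\\
-\psi_k''+x^2\psi_k=(2k+1)\psi_k,
\end{gathered}
\end{equation}
and the Christoffel--Darboux formula
\begin{equation}\label{cd}
K_N(x,y)=\sqrt{\frac N2}\,\frac{\psi_N(x)\psi_{N-1}(y)-\psi_{N-1}(x)\psi_N(y)}{x-y}.
\end{equation}
Theorem \ref{transfer} calls for two familiar estimates on deterministic intervals.

\begin{lemma}[Fixed energy bounds]\label{energy}
Let $V=\mathcal H_N$, and let $I=(x,x+r]$ with $r>0$.
\begin{itemize}
\item[(i)] If $I\subset B_\eps$, then $v(I)\ll_\eps\log(2+r\sqrt N)$.
\item[(ii)] $\mu_{V_x}(I)\ll(r\sqrt N)^3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R\coloneqq\psi_N^2+\psi_{N-1}^2$. Passing to the diagonal in \eqref{cd} and using \eqref{hermite},
$$ K_N(y,y)=NR(y)-\sqrt{2N}\,y\,\psi_N(y)\psi_{N-1}(y)\ge N\Big(1-\frac{|y|}{\sqrt{2N}}\Big)R(y). $$
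By \eqref{density}, it follows that $R\ll_\eps N^{-1/2}$ on $B_{\eps/2}$. Also, \eqref{cd} and Cauchy--Schwarz give $K_N(y,z)^2\le NR(y)R(z)/(y-z)^2$. For $y\in I$, this is $O_\eps(|y-z|^{-2})$ when $z\in B_{\eps/2}$, and $O_\eps(N^{-1/2}R(z))$ otherwise. Let $d(y)\le\sqrt{2N}$ be the distance from $y$ to $\R\setminus I$. Since $\int R=2$ and $\int K_N(y,z)^2\,dz=K_N(y,y)\ll_\eps\sqrt N$, we get
$$ \int_{\R\setminus I}K_N(y,z)^2\,dz\ll_\eps\min\big(\sqrt N,1/d(y)\big). $$
Integrating over $y\in I$ proves (i).

For (ii), let $\phi\in V_x$ have unit norm. By \eqref{hermite} we have $\|\phi'\|_2^2\le\int\phi(y)(-\phi''(y)+y^2\phi(y))\,dy\le2N$. As $\phi'\in\mathcal H_{N+1}$, likewise $\|\phi''\|_2^2\le(2N+2)\|\phi'\|_2^2$. Hence $\|\phi'\|_\infty^2\le2\|\phi'\|_2\|\phi''\|_2\ll N^{3/2}$, and since $\phi(x)=0$,
$$ \phi(y)^2\ll N^{3/2}(y-x)^2. $$
The supremum of $\phi(y)^2$ over all such $\phi$ is $K_{V_x}(y,y)$, so integrating over $y\in I$ proves (ii).
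\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may depend on $\delta$; in particular $\rho_i\asymp\sqrt N$. Part (iii) is immediate: with $r=h/\rho_i$, Theorem \ref{transfer}(ii) and Lemma \ref{energy}(ii) give
$$ \P(g_i\le h)\le\E X(I_{\lambda_i})\ll h^3. $$

The other parts all come from one inequality. Let $S\coloneqq g_i+\dots+g_{i+m-1}$. We claim that
\begin{equation}\label{master}
\P(|S-m|>\alpha)\ll\exp\big(-s\alpha+O(s^2\log(2+m+\alpha))\big)
\end{equation}
for $1\le m\le N^{1/4}$, $0\le\alpha\le N^{1/4}$ and $0\le s\le1/2$.

We first locate $\lambda_i$ very crudely. The region $|x-\kappa_i|\le2N^{1/6}$ lies in $B_\eps$ for some $\eps>0$ depending only on $\delta$, and $\rho'=O(1)$ on $B_\eps$. Moreover $\mu(J_0)=N/2$ by symmetry. In this region, \eqref{density} therefore gives
\begin{equation}\label{flat}
K_N(x,x)=\rho_i\big(1+O(N^{-1/3})\big),\qquad \mu(J_x)=i+\int_{\kappa_i}^x\rho+O(1).
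\end{equation}
If $|\lambda_i-\kappa_i|>N^{1/6}$, then one of the two counts $X(J_{\kappa_i\pm N^{1/6}})$ differs from its mean by at least $cN^{2/3}$, for some $c\gg1$. Lemma \ref{bern}(i), with parameter $\pm cN^{-1/3}/2$ and the trivial bound $v\le N$, shows that this has probability $O(e^{-c^2N^{1/3}/4})=O(e^{-s\alpha})$. So we may restrict to the event $|\lambda_i-\kappa_i|\le N^{1/6}$. On this event, if $r=L/\rho_i$ with $0<L\le2N^{1/4}$, then \eqref{flat} and Lemma \ref{energy}(i) give
$$ \mu(I_{\lambda_i})=L+O(1),\qquad v(I_{\lambda_i})\ll\log(2+L). $$

Let $T\coloneqq\rho_i(\lambda_{i+m}-\lambda_i)$. If $T>m+\alpha$, then for $L=m+\alpha$ we have $X(I_{\lambda_i})<L-\alpha$. If $T<m-\alpha$, then for $L=m-\alpha$, which must be positive, we have $X(I_{\lambda_i})\ge L+\alpha$. Apply Markov's inequality to Theorem \ref{transfer}(i), with parameters $-s$ and $s$ respectively. This gives \eqref{master} with $T$ in place of $S$. Finally, $\rho_j=(1+O(m/N))\rho_i$ for $i\le j<i+m$, so $S=(1+O(m/N))T$. Thus $|T-m|\le\alpha-1$ implies $|S-m|\le\alpha$. This proves \eqref{master}, the case $\alpha\le1$ being trivial.

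Part (i) is trivial for $h\le2$. For $h>2$, take $m=1$, $s=1/2$ and $\alpha=h-2$ in \eqref{master} to get $\P(g_i\ge h)\ll h^{O(1)}e^{-h/2}\ll e^{-h/3}$.

For (iv), let $\ell\coloneqq\log^{1/2}(2+m)>1$, and take $s=1/(2\ell)$ and $\alpha=t\ell$. As $2+m+\alpha\le(2+m)(1+t)$, we obtain
$$ \P(|S-m|>t\ell)\ll(1+t)^{O(1)}e^{-t/2}\ll e^{-t/3}\qquad(0\le t\le N^{1/4}/\ell). $$
Integrating in $t$, the event $|S-m|\le N^{1/4}$ contributes $O_p(\ell^p)$ to $\E|S-m|^p$. The complementary event has probability $O(\exp(-N^{1/5}))$. Since $S^2\ll N\tr H^2$, and $2\tr H^2$ is a sum of $N^2$ squares of standard Gaussians, we have $\E|S-m|^{2p}\ll_pN^{3p}$. By Cauchy--Schwarz, the complementary event therefore contributes $O_p(1)$. This proves (iv), and (ii) follows from the case $m=1$.
\end{proof}

\section{Linear statistics of interlacing gaps}\label{minor-sec}

It remains to prove Theorem \ref{minor}. We use the Brascamp--Lieb inequality \cite[Theorem 4.1]{bl}, in the following form (see \cite[\S 2]{bobkov}). Let $e^{-\Phi}$ be a probability density on an open convex subset of $\R^d$, where $\Phi$ is $C^2$ with positive definite Hessian. Then every $C^1$ function $G$ with bounded gradient satisfies
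\begin{equation}\label{brascamp}
\Var G\le\E\sup_{z\ne0}\frac{(z\cdot\nabla G)^2}{z\cdot(\nabla^2\Phi)z}.
\end{equation}

For real $b_1,\dots,b_{N-1}$, let $F\coloneqq\sum_jb_j(\lambda_j-\lambda'_j)$. We will show that
\begin{equation}\label{goal}
\Var F\ll\sum_jb_j^2\Big(\E(\lambda'_j-\lambda_j)^2+\frac1N\Big).
\end{equation}
The theorem follows on taking $b_j$ to be the real or imaginary part of $\rho_ja_j$ in the bulk and zero elsewhere, because $\rho_j^2\le N$, and $\E\tilde g_j^2\le\E g_j^2\ll_\delta1$ by Theorem \ref{main}(ii).

Diagonalizing the minor conjugates $H$ to
$$ M=\begin{pmatrix}\operatorname{diag}(\lambda')&Y\\ Y^*&y\end{pmatrix}, $$
where $(Y,y)\in\C^{N-1}\times\R$ is independent of $\lambda'$ and has density proportional to $e^{-2|Y|^2-y^2}$. Let $u_j$ be a unit eigenvector of $M$ with eigenvalue $\lambda_j$, and let $w_j\coloneqq|u_j(N)|^2$. The conjugation fixes the last coordinate, so by the unitary invariance of $H$, $w_j$ is distributed as the squared modulus of one coordinate of a uniform unit vector in $\C^N$. In particular $\E w_j=1/N$ and $\E w_j^2\le2/N^2$.

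As a function of $(\lambda',Y,y)$, $F$ is Lipschitz. It is smooth when the $\lambda'_k$ are distinct and the $Y_k$ are non-zero, and then $d\lambda_j=u_j^*(dM)u_j$. Its gradient in $(Y,y)$ thus has squared norm at most
$$ 4\Big|\sum_jb_j\overline{u_j(N)}\,u_j\Big|^2=4\sum_jb_j^2w_j. $$
By the Gaussian Poincar\'e inequality, $\E\Var(F|\lambda')\ll\sum_jb_j^2/N$.

It remains to bound the variance of $G(\lambda')\coloneqq\E(F|\lambda')$. For $j,k<N$ put $\pi_{jk}\coloneqq\E(|u_j(k)|^2\,|\,\lambda')$ and $\bar w_j\coloneqq\E(w_j|\lambda')=1-\sum_k\pi_{jk}$. Differentiating under the expectation,
$$ z\cdot\nabla G=\sum_{j\ne k}b_j\pi_{jk}(z_k-z_j)-\sum_jb_j\bar w_jz_j. $$
The minor is again a GUE matrix. So on the chamber $\lambda'_1<\dots<\lambda'_{N-1}$, the vector $\lambda'$ has density $e^{-\Phi}$, where up to a constant $\Phi=|\lambda'|^2-2\sum_{j<k}\log(\lambda'_k-\lambda'_j)$. Thus
$$ z\cdot(\nabla^2\Phi)z=2\sum_jz_j^2+\sum_{j\ne k}\frac{(z_k-z_j)^2}{(\lambda'_k-\lambda'_j)^2}. $$
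By \eqref{brascamp} and Cauchy--Schwarz,
\begin{equation}\label{varg}
\Var G\le\sum_jb_j^2\,\E\Big(\bar w_j^2+\sum_k\pi_{jk}^2(\lambda'_k-\lambda'_j)^2\Big).
\end{equation}
The eigenvector equation $(\lambda_j-\lambda'_k)u_j(k)=Y_ku_j(N)$ implies
$$ |u_j(k)|^2(\lambda'_k-\lambda'_j)^2\le2(\lambda'_j-\lambda_j)^2+2|Y_k|^2w_j. $$
Taking conditional expectations, and using Cauchy--Schwarz together with $\E|Y_k|^4\ll1$, we find that
$$ \pi_{jk}(\lambda'_k-\lambda'_j)^2\ll\E\big((\lambda'_j-\lambda_j)^2\,\big|\,\lambda'\big)+\E(w_j^2|\lambda')^{1/2}. $$
The right-hand side does not depend on $k$, and $\sum_k\pi_{jk}\le1$. Inserting this into \eqref{varg}, and using Jensen's inequality and $\E w_j^2\le2/N^2$, we see that $\Var G$ obeys the bound in \eqref{goal}. Since $\Var F=\E\Var(F|\lambda')+\Var G$, this completes the proof of Theorem \ref{minor}.

\end{document}
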